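# The Dalang–Mueller theorem by plane waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalang and Mueller proved that $\partial_t^2u+(-\Delta)^ku=\alpha(u)\dot F$ has a unique function-valued solution in every dimension, under the condition on the noise that is already needed for the linear equation. They first extend Walsh's integral to distribution-valued kernels by successive approximations. We show that no extension is needed. When the noise is expanded in real plane waves, their integral becomes an ordinary integral of an explicit function against a white noise. Two short deterministic estimates and one contraction then give their results in both unweighted and weighted spaces.

## 1. Statements

Fix $d\ge1$ and $T>0$. Kernels, data and processes are real. Write $\hat\varphi(\eta)=\int e^{-i\eta\cdot x}\varphi(x)\,dx$ and $\tilde\varphi(x)=\varphi(-x)$. Let $\mathcal D=C_0^\infty$, and let $\mathcal S$ be the Schwartz space.

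**The noise.** Let $\Gamma$ be a nonnegative, nonnegative definite tempered measure on $\mathbb R^d$. Its spectral measure is the symmetric nonnegative tempered measure $\mu$ such that
$$\int\varphi\,d\Gamma=\int\hat\varphi\,d\mu\qquad(\varphi\in\mathcal S).\tag{1}$$
The noise $F$ is the centred Gaussian process on $\mathcal D(\mathbb R^{1+d})$ with
$$E\,F(\varphi)F(\psi)=\int_0^\infty\!\!\int(\varphi_s*\tilde\psi_s)\,d\Gamma\,ds=\int_0^\infty\!\!\int\hat\varphi_s\,\overline{\hat\psi_s}\,d\mu\,ds .$$
Let $M$ be its martingale measure and $(\mathcal F_t)$ its completed filtration, as in [DM].

**The spaces.** A *weight* is an integrable function $\theta>0$ such that, for each $r$, we have $\theta(x)\le C_r\theta(y)$ whenever $|x-y|\le r$. Weights are bounded. Examples are $e^{-|x|}$ and the weights $\theta\asymp1\wedge|x|^{-K}$, $K>d$, used in [DM].

Throughout, $V$ is either $L^2=L^2(\mathbb R^d)$ or $L^2_\theta=L^2(\theta\,dx)$. Let $\mathcal X$ be the Banach space of adapted processes that are continuous from $[0,T]$ into $L^2(\Omega;V)$, with modifications identified.

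**The equation.** For $k>0$ the Green function is given by
$$\hat G_t(\xi)=\frac{\sin(t|\xi|^k)}{|\xi|^k}\quad(t>0),\qquad G_t=0\quad(t\le0).$$
The free solution $u^0$ with initial position $v_0$ and velocity $v_1$ is given by $\hat u^0_t=\cos(t|\xi|^k)\hat v_0+\hat G_t\hat v_1$.

**Theorem 1** ([DM, Theorems 9 and 13]). *Let $v_0\in L^2$ and $v_1\in H^{-k}(\mathbb R^d)$, let $\alpha:\mathbb R\to\mathbb R$ be Lipschitz, and assume*
$$\int(1+|\eta|^2)^{-k}\mu(d\eta)<\infty.\tag{2}$$
*Suppose that either*

* *(a) $V=L^2$ and $\alpha(0)=0$, or*
* *(b) $V=L^2_\theta$ and $k=1$.*

*Then there is exactly one $u\in\mathcal X$ such that, for every $t\in[0,T]$, almost surely,*
$$u_t=u_t^0+\int_0^t\!\!\int G_{t-s}(\cdot-y)\,\alpha(u_s(y))\,M(ds,dy).\tag{3}$$

The integral in (3) is the Dalang–Mueller integral. We construct it from scratch. Put
$$c_\eta(y)=\cos(\eta\cdot y)+\sin(\eta\cdot y).$$
In Section 4 we obtain from $F$ a real white noise $W$ with intensity $ds\,\mu(d\eta)$. Informally, $M(ds,dy)=\big(\int c_\eta(y)\,W(ds,d\eta)\big)dy$. We define $\iint g_s(x-y)Z_s(y)\,M(ds,dy)$ to be
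$$\boxed{\;v_{g,Z}(x)=\int_0^T\!\!\int\big(g_s*(c_\eta Z_s)\big)(x)\;W(ds,d\eta).\;}\tag{4}$$
The integrand turns out to be a square-integrable function, even though $g_s$ is only a distribution. For a tempered distribution $g$ whose Fourier transform is a function, set
$$J(g)=\operatorname*{ess\,sup}_\xi\int|\hat g(\xi-\eta)|^2\mu(d\eta).$$

**Theorem 2** (containing [DM, Theorems 6 and 12]). *Let $(g_s)_{0\le s\le T}$ be tempered distributions such that $\hat g_s(\xi)$ is a measurable function of $(s,\xi)$ and $\int_0^TJ(g_s)\,ds<\infty$. If $V=L^2_\theta$, assume also that every $g_s$ is supported in $\{|x|\le R\}$. Let $Z\in\mathcal X$.*

*(i) Formula (4) defines an element of $L^2(\Omega;V)$, bilinear in $(g,Z)$, and*
$$E\|v_{g,Z}\|_V^2\le C\int_0^TJ(g_s)\,E\|Z_s\|_V^2\,ds.\tag{5}$$
*Here $C=1$ if $V=L^2$, and $C=C(d,\theta,R)$ if $V=L^2_\theta$.*

*(ii) If $V=L^2$, then*
$$E\|v_{g,Z}\|_{L^2}^2=\frac1{(2\pi)^{d}}\int_0^T\!ds\int d\xi\;E|\hat Z_s(\xi)|^2\int|\hat g_s(\xi-\eta)|^2\mu(d\eta).\tag{6}$$

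*(iii) $v_{g,Z}$ equals the integral of [DM] whenever the latter is defined.*

We use the numbering of the arXiv version of [DM]. Its statements omit the Plancherel factor in (6) and the constant in (5), although that constant appears in the proof of its Lemma 11.

## 2. Earlier proofs, and what is new

Condition (2) comes from Dalang [D], who solved the nonlinear wave equation for $d\le3$. Conus and Dalang [CD] later constructed random-field solutions, a different notion, in higher dimensions. For function-valued solutions in all dimensions I know of two methods.

*Extension of Walsh's integral.* This is the method of [DM]. Dalang and Sanz-Solé [DS] carried it to Sobolev spaces and non-integer $k$. Dalang and Quer-Sardanyons [DQ, §2.5] showed that, for almost every $x$, the resulting integral is an integral against a cylindrical Wiener process. Their proof goes through the same successive approximations.

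*Hilbert–Schmidt operators.* Peszat and Zabczyk [PZ] and Peszat [P] treat the wave equation by this method; see [ACS] for a later account and extension. One identifies the Cameron–Martin space of the noise and defines the operator $\psi\mapsto G_t*(f\psi)$ on it. One then estimates its Hilbert–Schmidt norm and applies the operator-valued stochastic integral of Da Prato and Zabczyk [DZ]. This method also handles variable coefficients, which are not considered here.

The contribution of this note is the use of (4) as the definition of the integral, and the short proof that results.

| Task | In [DM] | Here |
|---|---|---|
| Define the integral | Treat the smooth case, truncate and mollify $Z$, then mollify $g$ (Lemmas 1, 3, 5) | Formula (4) |
| Bound $J(G_t)$ | Prove a Parseval identity for a modulated Bessel kernel, using regularisation and two quoted results (Lemma 8) | Apply (1) to a Gaussian |
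| Prove continuity in time | A separate argument (Lemma 10) | The same bound on $J$ |
| Handle weights | Annuli, a further completion, and a second iteration (Section 5) | Average one inequality over balls |

The hypothesis (G7) of [DM], which served to mollify $g$, is no longer needed. In comparison with the second method, we need no Cameron–Martin space, orthonormal expansion, operator-valued integral or abstract existence theorem. The left side of (7) below is the squared Hilbert–Schmidt norm used in that method, but here it is simply the integral of the square of a function.

Several ingredients are known. The spectral representation of homogeneous noise is classical, and it is used for scalar stochastic integrals in [BGP] and [B]. The function $c_\eta$ is Hartley's kernel. A plane-wave expression for the *norm* of the integral appears in [DM, Remark 2]. Inequality (11) is essentially [DM, Lemma 8], and the Gaussian inequality (10) from which we derive it is familiar from work on the heat equation, such as [HHNT]. The norm in Section 5 is Bielecki's.

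Besides basic analysis, the proof uses only Walsh's scalar isometry, recalled in Section 4, and, in case (b), the classical fact that the wave kernel $G_t$ is supported in $\{|x|\le t\}$.

## 3. Two deterministic estimates

For $f\in L^2$, the convolution $g*f$ means the inverse Fourier transform of $\hat g\hat f$, provided this product is in $L^2$. For compactly supported $g$ and $f\in L^2_{\rm loc}$, it means the usual convolution of distributions. The two meanings agree when both apply.

**Lemma 3.** *Let $J(g)<\infty$ and $f\in V$. If $V=L^2_\theta$, let $g$ be supported in $\{|x|\le R\}$. Then $g*(c_\eta f)\in V$ for $\mu$-almost every $\eta$, and, with $C$ as in Theorem 2,*
$$\int\|g*(c_\eta f)\|_V^2\,\mu(d\eta)\le C\,J(g)\,\|f\|_V^2.\tag{7}$$

*Proof.* First let $V=L^2$. With $a=\hat f(\xi-\eta)$ and $b=\hat f(\xi+\eta)$, we have $\widehat{c_{\pm\eta}f}(\xi)=\frac12(a+b)\mp\frac i2(a-b)$. The parallelogram law gives
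$$|\widehat{c_\eta f}(\xi)|^2+|\widehat{c_{-\eta}f}(\xi)|^2=|a|^2+|b|^2.$$
Multiply by $|\hat g(\xi)|^2$ and integrate against $d\xi\,\mu(d\eta)$. By the symmetry of $\mu$ and the theorems of Tonelli and Plancherel,
$$\int\|g*(c_\eta f)\|_{L^2}^2\,\mu(d\eta)=\frac1{(2\pi)^d}\int|\hat f(\xi)|^2\int|\hat g(\xi-\eta)|^2\mu(d\eta)\,d\xi\le J(g)\|f\|_{L^2}^2.\tag{8}$$
In particular, $\hat g\,\widehat{c_\eta f}\in L^2$ for $\mu$-almost every $\eta$.

Now let $V=L^2_\theta$. On the open ball $B(z,1)$, the distribution $g*(c_\eta f)$ is unchanged if $f$ is replaced by $f1_{B(z,R+1)}\in L^2$. By (8) and a countable cover, it therefore belongs to $L^2_{\rm loc}$ for $\mu$-almost every $\eta$. For every $z$, (8) gives
$$\int\!\!\int_{B(z,1)}|g*(c_\eta f)|^2\,dx\,\mu(d\eta)\le J(g)\int_{B(z,R+1)}f^2\,dx .$$
Integrate against $\theta(z)\,dz$. For fixed $r$, the integral $\int_{B(x,r)}\theta(z)\,dz$ lies between two positive constant multiples of $\theta(x)$. This proves (7). ∎

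**Lemma 4.** *Assume (2). Set $\rho(0)=0$ and*
$$\rho(h)=2^{k+2}\int(h^{-2/k}+|\eta|^2)^{-k}\mu(d\eta)\qquad(h>0).$$
*Then $\rho$ is finite and nondecreasing, $\rho(h)\to0$ as $h\to0$, and*
$$J(G_t-G_r)\le\rho(|t-r|)\qquad(t,r\in\mathbb R).$$

*Proof.* The properties of $\rho$ follow from (2) and dominated convergence. Let $h=|t-r|>0$ and $\lambda=h^{-2/k}$. The function $t\mapsto\hat G_t(\xi)$ is $1$-Lipschitz and bounded in modulus by $|\xi|^{-k}$. Hence
$$|\hat G_t(\xi)-\hat G_r(\xi)|^2\le4\min(h^2,|\xi|^{-2k})\le2^{k+2}(\lambda+|\xi|^2)^{-k}.\tag{9}$$
Let $p_\tau>0$ be the Gaussian with $\hat p_\tau(\eta)=e^{-\tau|\eta|^2}$. By (1), and because $\Gamma\ge0$,
$$\int e^{-\tau|\xi-\eta|^2}\mu(d\eta)=\int e^{i\xi\cdot x}p_\tau(x)\,\Gamma(dx)\le\int p_\tau\,d\Gamma=\int e^{-\tau|\eta|^2}\mu(d\eta).\tag{10}$$
Multiply by $\tau^{k-1}e^{-\lambda\tau}$ and integrate over $\tau>0$. Since $\int_0^\infty\tau^{k-1}e^{-a\tau}d\tau$ is a constant times $a^{-k}$, Tonelli's theorem applied to the two outer terms gives
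$$\int(\lambda+|\xi-\eta|^2)^{-k}\mu(d\eta)\le\int(\lambda+|\eta|^2)^{-k}\mu(d\eta).\tag{11}$$
Now combine (9) and (11). ∎

## 4. The integral: proof of Theorem 2

**The white noise.** For real $\varphi\in\mathcal S(\mathbb R^d)$, let
$$\varphi^\sharp(\eta)=\int c_\eta(y)\varphi(y)\,dy=\operatorname{Re}\hat\varphi(\eta)-\operatorname{Im}\hat\varphi(\eta).$$
On functions of $(s,y)$, let $\sharp$ act in $y$. Since $\operatorname{Re}\hat\varphi$ is even, $\operatorname{Im}\hat\varphi$ is odd and $\mu$ is symmetric,
$$E\,F(\varphi)^2=\int_0^\infty\!\!\int(\varphi_s^\sharp)^2\,d\mu\,ds .$$
Fourier inversion gives $\varphi^{\sharp\sharp}=(2\pi)^d\varphi$, so $\sharp$ is a homeomorphism of real Schwartz space. Thus $\mathcal D(\mathbb R^d)^\sharp$ is dense in $\mathcal S$, and therefore in $L^2(\mu)$, because $\mu$ is tempered.

It follows that $W(\varphi^\sharp):=F(\varphi)$ extends to a linear isometry from $L^2(ds\otimes\mu)$ onto the Gaussian space of $F$. In other words, $W$ is a white noise with intensity $ds\,\mu(d\eta)$. It generates the same filtration as $F$, since $\sharp$ does not act on time.

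We use the standard integral against white noise [W, Chapter 2]. It is linear on predictable $h\in L^2(P\otimes ds\otimes\mu)$, it is $\mathcal F_t$-measurable if $h$ vanishes for $s>t$, and
$$E\Big(\int_0^T\!\!\int h\,dW\Big)^2=E\int_0^T\!\!\int h^2\,d\mu\,ds.\tag{12}$$

**Proof of (i) and (ii).** The process $Z$ is the uniform mean-square limit of its left-endpoint step approximations, so we may take it predictable. Put
$$K(s,\eta,x)=\big(g_s*(c_\eta Z_s)\big)(x),$$
with $K=0$ on the null set of $(\omega,s,\eta)$ where this does not define an element of $V$.

We may take $K$ jointly measurable, and predictable in $(\omega,s,\eta)$. Indeed, measurable $L^2$-valued maps have jointly measurable representatives, and measurability is preserved by the Fourier transform and by multiplication by $c_\eta$ or $\hat g_s$. In the weighted case, apply this on each ball as in Lemma 3.

By Lemma 3,
$$E\int_0^T\!\!\int\|K(s,\eta,\cdot)\|_V^2\,\mu(d\eta)\,ds\le C\int_0^TJ(g_s)\,E\|Z_s\|_V^2\,ds<\infty.\tag{13}$$
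So $K(\cdot,\cdot,x)$ is a valid integrand in (12) for almost every $x$, and (4) is defined. It is bilinear in $(g,Z)$. The map $x\mapsto v_{g,Z}(x)\in L^2(\Omega)$ is measurable, being a measurable map followed by an isometry.

Integrating (12) against $dx$ or $\theta(x)\,dx$ shows that $E\|v_{g,Z}\|_V^2$ equals the left side of (13). This proves (5). The equality in (8) then gives (6).

**Proof of (iii).** This step only checks that our definition agrees with that of [DM]. Their starting point is the Walsh integral of
$$h_s(y)=g_s(x-y)Z_s(y)$$
against $M$, where $x$ is fixed, the $g_s$ are smooth and uniformly bounded, and $Z_s\in\mathcal D(B)$ for a fixed open ball $B$. In this case $h_s^\sharp(\eta)=K(s,\eta,x)$. We claim that
$$\int_0^T\!\!\int h\,dM=\int_0^T\!\!\int h^\sharp\,dW\tag{14}$$
for every predictable $h\in L^2(\Omega\times[0,T]\times B)$ with $h_s\in\mathcal D(B)$.

By Walsh's isometry for $M$ [W, Chapter 2] and by (12), each side of (14) has second moment
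$$E\int_0^T\!\!\int(h_s*\tilde h_s)\,d\Gamma\,ds\le\Gamma(B-B)\;E\int_0^T\|h_s\|_{L^2}^2\,ds .$$
The inequality is Cauchy–Schwarz. It also holds with $|h|$ in place of $h$, so $h$ is Walsh integrable.

By the definition of $W$, (14) holds for $h=X1_{(a,b]}(s)\varphi(y)$, where $X$ is bounded and $\mathcal F_a$-measurable and $\varphi\in\mathcal D(B)$. Finite sums of these are dense among the predictable elements of $L^2(\Omega\times[0,T]\times B)$. This proves (14).

From this smooth case, the integral of [DM] is defined by successive extensions by continuity, in $Z$ or in $g$. The squared seminorms used are, up to constants, the right sides of (6) and (5). By (i) and (ii), our integral is continuous for these seminorms. The two integrals therefore agree after each extension. ∎

## 5. The equation: proof of Theorem 1

We treat (a) and (b) together.

The function $\hat u_t^0(\xi)$ is continuous in $t$. By (9) with $r=0$, it is dominated for $t\in[0,T]$ by
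$$|\hat v_0(\xi)|+C_T(1+|\xi|^2)^{-k/2}|\hat v_1(\xi)|,$$
which is in $L^2$. Hence $u^0\in C([0,T];L^2)\subset\mathcal X$.

Let $L$ be the Lipschitz constant of $\alpha$. In both cases the constant function $\alpha(0)$ belongs to $V$. So $f\mapsto\alpha(f)$ is an $L$-Lipschitz map of $V$ into itself, and it maps $\mathcal X$ into $\mathcal X$.

For $Z\in\mathcal X$ and $t\in[0,T]$, let $(SZ)_t$ be the integral (4) with $g_s=G_{t-s}$. Theorem 2 applies: Lemma 4 with $r=0$ gives $J(G_{t-s})\le\rho(T)1_{\{s<t\}}$, and in case (b) we may take $R=T$. The variable $(SZ)_t$ is $\mathcal F_t$-measurable, because its integrand vanishes for $s>t$.

Apply (5) and Lemma 4, first to $g_s=G_{t-s}-G_{r-s}$ and then to $g_s=G_{t-s}$:
$$E\|(SZ)_t-(SZ)_r\|_V^2\le C\rho(|t-r|)\int_0^TE\|Z_s\|_V^2\,ds,\tag{15}$$
$$E\|(SZ)_t\|_V^2\le C\rho(T)\int_0^tE\|Z_s\|_V^2\,ds.\tag{16}$$
By (15), the linear map $S$ takes $\mathcal X$ into $\mathcal X$.

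For $\beta>0$, give $\mathcal X$ the equivalent norm defined by
$$\|Z\|_\beta^2=\sup_{0\le t\le T}e^{-\beta t}E\|Z_t\|_V^2 .$$
By (16), $\|SZ\|_\beta^2\le C\rho(T)\beta^{-1}\|Z\|_\beta^2$. So for $\beta>C\rho(T)L^2$ the map
$$u\longmapsto u^0+S\big(\alpha(u)\big)$$
is a strict contraction of $\mathcal X$. By Theorem 2(iii), its fixed points are exactly the solutions of (3). Banach's fixed point theorem gives existence and uniqueness. ∎
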